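\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{property}{Property}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{From Transformations to $N$-Soliton Solutions\\ in the Bilinear Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that one nontrivial B\"acklund transformation, or one higher symmetry, forces a KdV-type bilinear equation to have $N$-soliton solutions for every $N$. The order and the number of variables are arbitrary, and no 3-soliton solution is assumed. The momenta range over any curved, centrally symmetric component of the dispersion variety, which in two variables is required to be simple. For irreducible equations the 3-soliton condition is also shown to be equivalent to the vanishing of the four-wave amplitude, and to follow from finitely many conservation laws.
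\end{abstract}

\section{Introduction}\label{sec-1}

Two kinds of evidence for integrability have accompanied the bilinear method from its early years. In 1971, Hirota obtained the $N$-soliton solution (NSS) of the Korteweg-de Vries (KdV) equation \cite{Hir-1971}. In 1974, he put B\"acklund transformations (BTs) in bilinear form and derived Lax pairs from them \cite{Hir-1974}. In 1980, he reduced the existence of an NSS of a KdV-type equation $P(D)f\cdot f=0$ to a polynomial identity, and asked which $P$ satisfy it \cite{Hir-1980}. The first nontrivial case, the 3SS condition, became the basis of Hietarinta's search in 1987 \cite{Hie-1987}.

Zhang's review \cite{Zha-2026} discusses both kinds of evidence. It records the conjecture that the 3SS condition gives an NSS for all $N$. It also describes the 3SS condition as necessary for integrability and a BT as a sign of integrability, without a general theorem connecting the two.

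The conjecture has since been studied by Shi \cite{Shi-1,Shi-2,Shi-3}. He showed that it can fail on a repeated factor of $P$, proved it for irreducible $P$ and for several reducible families, and classified the irreducible $P$ in three or more variables that satisfy the 3SS condition. These general results take the 3SS condition as their hypothesis. They leave open whether an equation that fails it can still have a BT or a higher symmetry.

In this paper we derive the soliton conditions from the transformations. Theorem \ref{thm-main} shows that a single nontrivial BT or higher symmetry implies Hirota's identity for every $N$, including $N=3$. Its proof does not use \cite{Shi-1,Shi-2,Shi-3}. It allows arbitrary further factors in $P$, and in three or more variables arbitrary multiplicities, where the 3SS condition itself is not sufficient.

For irreducible $P$ in $s$ variables we also weaken the hypothesis of Shi's theorem. The 3SS identity need only hold on the hypersurface $P(p_1+p_2+p_3)=0$ (Theorem \ref{thm-equiv}), and $s+5$ independent conservation laws are enough (Theorem \ref{thm-cl}). Together with Shi's classification, it follows that no irreducible equation of order at least four in four or more essential variables has a nontrivial BT.

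Several ideas used below are known. Zakharov and Schulman \cite{ZS-1980,ZS-1988} found that an extra invariant of a Hamiltonian wave system leaves two possibilities at a resonance: the amplitude vanishes, or the dispersion law is degenerate. Balk and Ferapontov \cite{BF-1993} related degenerate four-wave resonances to web geometry. A similar divisibility argument underlies the symbolic approach to symmetries \cite{SW-1998,MN-2002}, by which Sanders and Wang showed that one symmetry implies infinitely many for homogeneous scalar evolution equations of positive weight. Counting zeros of Hirota's sum goes back to \cite{Hir-1971,NZ-1986}, and we count poles on curves as in \cite[Sec.~3]{Shi-3}. The zeros used there come from resonances of two momenta and require the 3SS condition. Ours come from resonances of all $N$ momenta, and we show that the degenerate possibility never occurs at them.

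Section \ref{sec-2} fixes the notation and defines the transformations. Section \ref{sec-3} contains the main theorem. Section \ref{sec-4} treats irreducible equations, and Section \ref{sec-5} lists what remains open.

\section{The KdV-type bilinear equations and their transformations}\label{sec-2}

We first recall Hirota's condition. Then we describe BTs and symmetries by their action on the perturbation expansion.

\subsection{Hirota's condition}\label{sec-2-1}

Let $P\neq0$ be an even polynomial on $E=\C^s$ with $P(0)=0$, and consider
\begin{equation}\label{bil}
P(D)f\cdot f=0,
\end{equation}
where $P(D)e^{p\cdot t}\cdot e^{q\cdot t}=P(p-q)e^{(p+q)\cdot t}$. The dispersion variety is $V=\{P=0\}$. Throughout, $W$ is an irreducible component of $V$ such that
\begin{equation}\label{W}
W\ \hbox{is not a hyperplane},\qquad W=-W.
\end{equation}
It is \emph{simple} if its irreducible equation divides $P$ only once. For irreducible $P$, the variety $W=V$ is simple and satisfies \eqref{W}. For the KdV equation, $W$ is the cubic $\{(k,-k^3)\}$.

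Put
\begin{gather}
A(p,q)=-\frac{P(p-q)}{P(p+q)},\qquad A_{ij}=A(p_i,p_j),\\
S_N=\sum_{\sigma\in\{\pm1\}^N}P\Bigl(\sum_i\sigma_ip_i\Bigr)\prod_{i<j}\sigma_i\sigma_jP(\sigma_ip_i-\sigma_jp_j).\label{SN}
\end{gather}
Equation \eqref{bil} is \textbf{Hirota integrable on $W$} if $S_N=0$ on $W^N$ for all $N\ge3$. In that case \cite{Hir-1980}
\[
f=\sum_{I\subset[N]}\Bigl(\prod_{i<j,\ i,j\in I}A_{ij}\Bigr)\exp\sum_{i\in I}\eta_i,\qquad \eta_i=p_i\cdot t+\eta_i^{(0)},\quad [N]=\{1,\dots,N\},
\]
solves \eqref{bil} for all $p_i\in W$ with $P(p_i+p_j)\ne0$. The 3SS condition is $S_3=0$ on $W^3$.

A \emph{general} point is a point of a suitable dense Zariski open set, and a map is \emph{dominant} if its image is dense. We write $H_p\subset E$ for the tangent hyperplane of $W$ at a smooth point $p$, taken as a linear subspace. By \eqref{W}, $H_p$ is not constant, so
\begin{equation}\label{span}
H_p+H_q=E\quad\hbox{for general }(p,q)\in W^2.
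\end{equation}
Hence the sum map $W^n\to E$ is dominant for $n\ge2$. The set $U=\{u: W+u=W\}$ is a Zariski closed subgroup of $E$, and therefore a linear subspace. Its codimension is at least two.

\subsection{Perturbation expansion}\label{sec-2-2}

We only need the terms of the expansion in which no exponential is repeated. Let
\[
\cA_N=\C(W^N)[e_1,\dots,e_N]/(e_1^2,\dots,e_N^2),
\]
where $e_i$ stands for $e^{\eta_i}$. For $I\subset[N]$ write $e_I=\prod_{i\in I}e_i$ and $p_I=\sum_{i\in I}p_i$, and let the derivatives act by $\partial e_I=p_Ie_I$. For $f=\sum_IA_Ie_I$, equation \eqref{bil} becomes
\begin{equation}\label{rec}
\sum_{J\subset I}P(p_J-p_{I\setminus J})A_JA_{I\setminus J}=0,\qquad I\subset[N].
\end{equation}
Since $P(p_I)\neq0$ in $\C(W^N)$ for $|I|\ge2$, there is a unique solution with $A_\emptyset=A_{\{i\}}=1$, for every $P$. It has $A_{\{i,j\}}=A_{ij}$. From now on $f$ denotes this solution, and
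\[
w=\ln f=\sum_{I\ne\emptyset}c_Ie_I .
\]
The functions $A_I$ and $c_I$ depend only on the $p_i$ with $i\in I$, and are unchanged when all momenta change sign. Their difference is a polynomial in the $A_J$ with $J\subsetneq I$.

The same recursion shows that every solution of \eqref{bil} in $\cA_N$ with constant term $1$ arises from $f$ by a substitution $e_i\to b_ie_i$. Likewise, a solution $v$ of the linearized equation $P(D)f\cdot(fv)=0$ without constant term is determined by its coefficients of $e_1,\dots,e_N$.

\begin{property}\label{pro-S}
Let $\Pi_I=\prod_{i<j,\ i,j\in I}A_{ij}$. If $S_n=0$ on $W^n$ for $3\le n<N$, then $A_I=\Pi_I$ for $|I|<N$, and
\begin{equation}\label{A-S}
2P(p_{[N]})\,(A_{[N]}-\Pi_{[N]})\prod_{i<j}P(p_i+p_j)=-(-1)^{N(N-1)/2}S_N .
\end{equation}
\end{property}

\begin{proof}
By induction on $N$ we may assume $A_I=\Pi_I$ for $|I|<N$. Then \eqref{rec} gives
\[
2P(p_{[N]})(A_{[N]}-\Pi_{[N]})=-\sum_{J\subset[N]}P(p_J-p_{[N]\setminus J})\Pi_J\Pi_{[N]\setminus J}.
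\]
Put $\sigma_i=1$ for $i\in J$ and $\sigma_i=-1$ otherwise. Multiplication by $\prod_{i<j}P(p_i+p_j)$ turns $\Pi_J\Pi_{[N]\setminus J}$ into $\prod_{i<j}(-\sigma_i\sigma_j)P(\sigma_ip_i-\sigma_jp_j)$, which proves \eqref{A-S}.
\end{proof}

\subsection{BTs and symmetries}\label{sec-2-3}

A nonzero rational function $z$ on $W$ defines a $\C(W^N)$-linear operator $\T$ on $\cA_N$ in two ways:
\[
\T e_I=z_Ie_I,\qquad
z_I=\prod_{i\in I}z(p_i)\ \ \hbox{(discrete case)},\qquad
z_I=\sum_{i\in I}z(p_i)\ \ \hbox{(continuous case)}.
\]
These are a finite and an infinitesimal shift of the phases. They exist for any $z$. What distinguishes a BT or a symmetry is that the shift is governed by a differential equation.

An \emph{expression} is obtained from $w$ by finitely many multiplications and applications of $\partial_j$, $\T$ and $\rho(\partial)^{-1}$, where $\rho$ is any polynomial coprime to $P$. Its degree is the number of factors $w$. A \emph{series} is a linear combination of expressions over $\C$ with finitely many terms of each degree. Differential polynomials without constant term are the simplest examples.

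\begin{definition}\label{def-flow}
The operator $\T$ is a \textbf{flow} on $W$ if for each irreducible component $W'$ of $V$ there is a relation
\begin{equation}\label{flow}
\Phi(\partial,\T)w=\cN[w],
\end{equation}
valid in $\cA_N$ for all $N$, where $\Phi(p,\zeta)$ is a polynomial that does not vanish identically on $W'\times\C$, and $\cN$ is a series with terms of degree at least two.

A discrete flow is \textbf{nontrivial} if $z(p)/z(-p)$ is not constant. A continuous flow is \textbf{nontrivial} if $z(p)-z(-p)$ is not the restriction of a linear function.
\end{definition}

\noindent\textbf{Example} 2.3.1 (bilinear BTs): Consider a system
\begin{equation}\label{BT}
Q_j(D)f\cdot g=0,\qquad Q_j(0)=0,\qquad j=1,\dots,m,
\end{equation}
where $P,Q_1,\dots,Q_m$ have no common factor. If the $Q_j$ have any common zero, $Q_j(0)=0$ can be arranged by multiplying $g$ by an exponential. This is the deformed form of a BT in \cite[Sec.~4.3]{Zha-2026}. We call \eqref{BT} a \emph{bilinear BT} if for every $N$ it is satisfied by $f$ and some solution $g\in\cA_N$ of \eqref{bil} with constant term $1$. No spectral parameter is required.

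Choose $j$ with $Q_j\not\equiv0$ on $W$. The coefficients of the $e_i$ in \eqref{BT} show that $g=\T f$, with $\T$ discrete and
\[
z(p)=-Q_j(p)/Q_j(-p).
\]
For every $j$, the quotient $(Q_j(D)f\cdot g)/(fg)$ is a differential polynomial in $w$ and $\T w$ with linear part $Q_j(\partial)w+Q_j(-\partial)\T w$. On each $W'$ some $Q_j$ is nonzero, so $\T$ is a flow. Since $z(-p)=1/z(p)$, it is nontrivial unless $z\equiv\pm1$.

The usual compatibility of a BT provides such a $g$. Let $m=2$, and write \eqref{BT} as a Lax pair $L_1\phi=L_2\phi=0$ for $\phi=g/f$. Suppose that \eqref{bil} implies $[L_1,L_2]=B_1L_1+B_2L_2$, with operators $B_j$ that vanish at $w=0$. Start from $\phi=1$. If $L_1\phi$ and $L_2\phi$ have no terms of degree less than $|I|$, their coefficients $r_1,r_2$ of $e_I$ satisfy $Q_1(-p_I)r_2=Q_2(-p_I)r_1$. Adding a multiple of $e_I$ to $\phi$ therefore removes both. This solves \eqref{BT} in $\cA_N$, and for a BT in Hirota's sense $g$ then solves \eqref{bil}.

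For the KdV equation one has $Q_1=D_x^2+\lambda D_x$, $Q_2=D_t+D_x^3$ and $[L_1,L_2]=-6w_{xxx}L_1$. Here $z=(\lambda+k)/(\lambda-k)$.

\medskip
\noindent\textbf{Example} 2.3.2 (symmetries): A \emph{symmetry} $w_\tau=G[w]$ is a series $G$ without $\T$ such that $v=G[w]$ solves the linearized equation in every $\cA_N$. Let $z$ be the symbol of its linear part, and take $\T$ continuous. The solutions $G[w]$ and $\T w$ have the same coefficients of the $e_i$, so $\T w=G[w]$. Clearing the denominator of $z$ gives \eqref{flow}. We call $G$ a \emph{higher symmetry} if this flow is nontrivial. Translations are thereby excluded.

\section{Transformations and Hirota's integrability}\label{sec-3}

The main result is the following.

\begin{theorem}\label{thm-main}
Let $W$ satisfy \eqref{W}. If $P$ is a polynomial in two linear forms, assume also that $W$ is simple. If \eqref{bil} has a nontrivial flow on $W$, in particular a nontrivial bilinear BT or a higher symmetry, then it is Hirota integrable on $W$.
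\end{theorem}

Four lemmas make up the proof. The first three show that a flow removes the poles of $A_{[N]}$ at the resonances $P(p_{[N]})=0$. The last shows that $S_N$ then has too many zeros.

\subsection{Resonances}\label{sec-3-1}

Let $N\ge3$ and $p_0=p_1+\dots+p_N$. The resonant set
\[
\cR_N=\{(p_1,\dots,p_N)\in W^N: P(p_0)=0\}
\]
has pure codimension one. An irreducible component $R$ of $\cR_N$ is \emph{essential} if all $N$ projections $R\to W^{N-1}$ are dominant. A rational function is \emph{regular along $R$} if it is regular at a general point of $R$. If $R$ is essential, every rational function of fewer than $N$ momenta is regular along $R$.

\begin{lem}\label{lem-res}
\textup{(a)} If $R$ is essential, $p_0$ maps $R$ dominantly to a component $W'$ of $V$. At a general point of $R$, let $H_0$ be the tangent hyperplane of $W'$ at $p_0$, and let $H_i=H_{p_i}$ for $i\ge1$. Then $H_0,\dots,H_N$ are pairwise distinct, and the tangent space of $R$ is
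\begin{equation}\label{TR}
\{(v_1,\dots,v_N): v_i\in H_i,\ v_1+\dots+v_N\in H_0\}.
\end{equation}
\textup{(b)} If $R$ is essential and the signs $\sigma_i$ are not all equal, then $P(\sum\sigma_ip_i)\not\equiv0$ on $R$.

\noindent\textup{(c)} If $R$ is not essential, then $N=3$, $\operatorname{codim}U=2$, and $R$ is given by $p_i+p_j\in U$ for some $1\le i<j\le3$.
\end{lem}

\begin{proof}
(a) At a general point of $R$ each pair among $p_1,\dots,p_N$ is general. By \eqref{span}, $H_1,\dots,H_N$ are distinct and $p_0:W^N\to E$ is a submersion. Near this point $R$ is the preimage of $V$, which gives the dominance and \eqref{TR}. Suppose $H_i=H_0$. Forgetting $v_i$ then maps \eqref{TR} into the proper subspace $\sum_{j\ne i}v_j\in H_0$. This is impossible, because a dominant map is a submersion at a general point.

(b) Suppose otherwise. Changing the signs of the momenta by $\sigma$ maps $R$ to an essential component. By (a), the tangent space of $R$ then has the two equations $\xi(\sum v_i)=0$ and $\xi'(\sum\sigma_iv_i)=0$, where $\xi,\xi'\in E^*$ and $\ker\xi=H_0$. After scaling, $\xi=\sigma_i\xi'$ on $H_i$ for all $i\ge1$. Two of the signs are equal, say to $\epsilon$, so $\xi=\epsilon\xi'$ on $E$. An index with $\sigma_i=-\epsilon$ now gives $\xi=0$ on $H_i$, contrary to (a).

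(c) Suppose that the projection forgetting $p_N$ is not dominant. Then $R=R'\times W$ for a hypersurface $R'\subset W^{N-1}$. The map $p_0$ sends $R$ into one component $W'$ of $V$, so $W+p_1+\dots+p_{N-1}=W'$ on $R'$. Thus $p_1+\dots+p_{N-1}$ stays in a coset $c+U$.

No $p_i$ can vary freely on $R'$ with the others fixed, since $W$ does not lie in a coset of $U$. Hence all projections $R'\to W^{N-2}$ are dominant. At a general point of $R'$, the sum map $H_1\oplus\dots\oplus H_{N-1}\to E/U$ vanishes on the tangent hyperplane of $R'$, so it has rank at most one. Its image contains each $H_i/U$. Therefore $\operatorname{codim}U=2$ and $H_1=H_2$.

For $N\ge4$ the pair $(p_1,p_2)$ is general, and this contradicts \eqref{span}. For $N=3$, the relation $p_1+p_2\in c+U$ with $p_1$ general gives $c-W=W$. As $W=-W$, we get $c\in U$.
\end{proof}

\subsection{Additive functions on resonances}\label{sec-3-2}

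We use the converse of Abel's theorem, due to Lie and Wirtinger; see \cite{Gri-1976} and \cite[Chap.~4]{PP-2011}.

\begin{quote}
Let $\Gamma_1,\dots,\Gamma_n$ be germs of smooth complex curves in $\mathbb P^2$ that meet a line $L_0$ transversally at distinct points. Let $\theta_i\not\equiv0$ be a holomorphic 1-form on $\Gamma_i$, and put $x_i(L)=L\cap\Gamma_i$ for lines $L$ near $L_0$. If $\sum x_i^*\theta_i=0$, then the $\Gamma_i$ lie on an algebraic curve of degree $n$, and the $\theta_i$ are restrictions of one rational 1-form on this curve.
\end{quote}

A 1-form on $W$ is \emph{constant} if it is the restriction of an element of $E^*$. It is \emph{odd} if its pull-back by $p\mapsto-p$ is its negative.

\begin{lem}\label{lem-add}
Let $\lambda$ be a closed, odd, rational 1-form on $W$, and let $R$ be an essential component of $\cR_N$. Suppose that
\begin{equation}\label{add}
\lambda_{p_1}(dp_1)+\dots+\lambda_{p_N}(dp_N)=d\,\psi(p_0)
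\end{equation}
on a nonempty Euclidean open subset of $R$, where $\psi$ is holomorphic on an open subset of $W'$. Then $\lambda$ is constant.
\end{lem}

\begin{proof}
Assume that $\lambda$ is not constant. For general $p\in W$ define an affine line in $E^*$ by
\[
\Lambda(p)=\{\xi\in E^*: \xi|_{H_p}=\lambda_p\}.
\]
Its direction is the annihilator of $H_p$. Since $\lambda$ is odd,
\begin{equation}\label{even}
\Lambda(-p)=\Lambda(p).
\end{equation}
Two general lines have different directions. Three general lines are not concurrent. Otherwise, fixing two of them, we would find a point $\xi$ on every general line, and $\lambda$ would be the restriction of $\xi$.

By \eqref{TR} and \eqref{add}, the functional $\sum\lambda_{p_i}(v_i)$ vanishes on the kernel of the surjective sum map $\bigoplus_{i\ge1} H_i\to E$. It therefore equals $\xi(\sum v_i)$ for a unique $\xi\in E^*$, which depends holomorphically on the point of $R$. Thus
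\begin{equation}\label{xi}
\xi\in\Lambda(p_1)\cap\dots\cap\Lambda(p_N),\qquad \xi|_{H_0}=d\psi .
\end{equation}
Concurrency is an algebraic condition. If $N\ge4$, the triples $(p_1,p_2,p_3)$ fill an open subset of $W^3$, and we have a contradiction. So $N=3$, and any two general lines $\Lambda(p)$ meet.

\emph{Reduction to the plane.} Fix two general lines. Let $\xi_0$ be their common point and $\Sigma$ the plane containing them. A third general line meets both and misses $\xi_0$, so it lies in $\Sigma$. Subtracting $\xi_0$ from $\lambda$ and from $\psi$, we may assume that $\Sigma$ is a linear subspace. Its annihilator is tangent to $W$ everywhere and has codimension two, so it equals $U$. The form $\lambda$ vanishes on $U$ and is closed. Hence it is pulled back from the plane curve $W/U$.

Suppose $U\not\subset H_0$ at a general point. By \eqref{TR}, the map $R\to(W/U)^3$ is then a submersion, and three general lines are again concurrent. So $U\subset H_0$, and $W'$ is invariant under $U$. By \eqref{xi}, $d\psi$ vanishes on $U$. All the data thus descend to $E/U$, and we may assume $\dim E=2$.

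\emph{The plane case.} Let $\gamma(p)$ be the point of the dual projective plane that represents the line $\Lambda(p)$. These lines are neither all parallel nor all concurrent. Hence the closure $\Gamma$ of $\gamma(W)$ is an irreducible curve other than a line.

Each $\xi\in E^*$ defines a line $L_\xi$ of the dual plane. By \eqref{xi}, $L_\xi$ is the chord of $\Gamma$ through $\gamma(p_1)$ and $\gamma(p_2)$. The chords of $\Gamma$ form a two-dimensional family, so we can take $\xi$ as a local coordinate system on the surface $R$.

For $i=1,2,3$, let $\Gamma_i$ be the germ traced by $\gamma(p_i)$. Let $\Gamma_0$ be the germ traced by the point representing the line $\{\xi:\xi|_{H_0}=d\psi\}$, which depends only on $p_0$. This point is not fixed, because its line contains the variable point $\xi$. After moving the base point, each $\Gamma_i$ is smooth and is parametrized biholomorphically by $p_i$. We may also assume that $\Gamma_i$ is transversal to $L_\xi$, since its tangents form a family of dimension at most one. The four points $L_\xi\cap\Gamma_i$ are distinct, because $H_0,\dots,H_3$ are distinct.

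Choose a linear function $\ell$ that is nonconstant on $W$ and on $W'$. Put $\theta_i=d\ell(p_i)$ for $i=1,2,3$, and $\theta_0=-d\ell(p_0)$. The sum of these forms vanishes on $R$. By the converse of Abel's theorem, there is a rational form $\theta$ on $\Gamma$ with $\gamma^*\theta=d\ell$ near $p_1$, and hence on all of $W$. By \eqref{even}, $\gamma^*\theta$ is invariant under $p\mapsto-p$. But $d\ell\neq0$ changes sign, a contradiction.
\end{proof}

\begin{lem}\label{lem-pole}
If there is a nontrivial flow on $W$, then $A_{[N]}$ is regular along every essential component of $\cR_N$, for every $N\ge3$.
\end{lem}

\begin{proof}
Suppose that $A_{[N]}$ has a pole along an essential component $R$. Then so does $c_{[N]}$. Take the relation \eqref{flow} for the component $W'$ of Lemma \ref{lem-res}(a).

All terms of $\cN$ have degree at least two. So the coefficient of $e_{[N]}$ in $\cN[w]$ is a polynomial in the momenta, the $z(p_i)$, the $c_J$ with $J\subsetneq[N]$, and functions $1/\rho(p_J)$. All of these are regular along $R$. For $1/\rho(p_0)$ this holds because $p_0$ is general in $W'$ and $\rho$ is coprime to $P$. Hence $\Phi(p_0,z_{[N]})\,c_{[N]}$ is regular along $R$, and
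\[
\Phi(p_0,z_{[N]})=0\quad\hbox{on }R.
\]
For general $p_0\in W'$, the polynomial $\Phi(p_0,\cdot)$ has finitely many roots. Thus $z_{[N]}$ is locally constant on the general fibres of $R\to W'$. Near a general point it is a holomorphic function of $p_0$.

As $c_{[N]}$ is even, it also has a pole along $-R$. The same conclusion therefore holds on $R$ with $z(p)$ replaced by $z(-p)$. Combining the two gives \eqref{add}, with
\[
\lambda=d\ln\frac{z(p)}{z(-p)}\ \ \hbox{(discrete case)},\qquad
\lambda=d\bigl(z(p)-z(-p)\bigr)\ \ \hbox{(continuous case)}.
\]
By Lemma \ref{lem-add}, $\lambda$ is the restriction of some $\xi\in E^*$. In the continuous case this gives $z(p)-z(-p)=\xi(p)$. In the discrete case, $z(p)/z(-p)$ is a rational function proportional to $e^{\xi(p)}$, and so it is constant. Both conclusions contradict nontriviality.
\end{proof}

\subsection{Counting zeros}\label{sec-3-3}

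\begin{lem}\label{lem-count}
Let $N\ge3$. If $N=3$ and $P$ is a polynomial in two linear forms, assume that $W$ is simple. Suppose that $S_n=0$ on $W^n$ for $3\le n<N$, and that $A_{[N]}$ is regular along every essential component of $\cR_N$. Then $S_N=0$ on $W^N$.
\end{lem}

\begin{proof}
The statement is unchanged if $E$ is divided by the subspace of translations preserving $P$. We therefore assume that no nonzero translation preserves $P$. Suppose $S_N\not\equiv0$ on $W^N$.

\emph{Changing signs.} By \eqref{A-S}, $S_N/P(p_0)$ is regular along the essential components of $\cR_N$. Replacing one $p_i$ by $-p_i$ multiplies $S_N$ by $(-1)^{N-1}$. Hence, for each of the $2^{N-1}$ sign vectors with $\sigma_1=1$, the function
\[
h_\sigma=\frac{S_N}{P(p_1+a_\sigma)},\qquad a_\sigma=\sum_{i\ge2}\sigma_ip_i,
\]
is regular along the essential components of $\cR_\sigma=\{P(p_1+a_\sigma)=0\}$.

Let $B$ consist of the points of these essential components at which the corresponding $h_\sigma$ is not regular, together with all intersections of distinct components of $\bigcup_\sigma\cR_\sigma$. It has codimension at least two in $W^N$.

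\emph{Choosing a curve.} If $U\ne0$, we fibre $W$ by the lines parallel to a nonzero vector of $U$. If $U=0$, we fibre it by a dominant linear map $W\to\C^{s-2}$. Fixing $p_2,\dots,p_N$ as well, we get a fibration of $W^N$ whose general fibres are curves. A general fibre misses $B$, and $S_N$ is nonzero on each of its components.

Take a component $C$ of a general fibre of $W$, and let $\overline C$ be its smooth projective model. The functions $F_a(p)=P(p+a)$, $a\in E$, have poles only at the points $\nu\in\overline C$ at infinity. Put
\[
d_\nu=\max_{a\in E}\,(-\operatorname{ord}_\nu F_a),\qquad \delta=\sum_\nu d_\nu .
\]
The translates of $P$ span a finite-dimensional space containing the constants, so $0\le d_\nu<\infty$. If $\delta=0$, all $F_a$ are constant on $C$, and the differences of points of $C$ preserve $P$. Hence $\delta>0$. For general $a$ all the maxima are attained, and $F_a$ has exactly $\delta$ finite zeros, counted with multiplicity.

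Now choose $p_2,\dots,p_N$ general. Since $N-1\ge2$, each $a_\sigma$ is a general point of $E$. As a function of $p=p_1$, each term of \eqref{SN} is a constant times a product of $N$ functions $F_a$. Therefore
\begin{equation}\label{upper}
S_N\ \hbox{has at most $N\delta$ finite zeros on }\overline C .
\end{equation}

\emph{The case $(N,s)\neq(3,2)$.} By Lemma \ref{lem-res}(c), an inessential component of $\cR_\sigma$ can occur only if $U\neq0$. It is then a union of fibres, and our curve misses it. So all zeros of $F_{a_\sigma}$ lie on essential components, and $S_N$ vanishes at them to at least the same order. By Lemma \ref{lem-res}(b) and the choice of $B$, different $\sigma$ give disjoint sets of zeros. Thus $S_N$ has at least $2^{N-1}\delta>N\delta$ finite zeros, contrary to \eqref{upper}.

\emph{The case $N=3$, $s=2$.} Here $C=W$ is simple. Write $q=p_2$ and $r=p_3$. The zeros of $F_{a_\sigma}$ on inessential components are $p=-\sigma_2q$ and $p=-\sigma_3r$. Both are simple zeros, because $dP\ne0$ at $q$ and $r$, and $H_q\ne H_r$. As before, the other zeros of the four functions $F_{a_\sigma}$ give $4(\delta-2)$ zeros of $S_3$.

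It remains to examine $p=\pm q,\pm r$. Modulo $P(p+q)$,
\[
\tfrac12S_3\equiv P(p-q)\bigl[P(p+q+r)P(p-r)P(q-r)+P(p+q-r)P(p+r)P(q+r)\bigr].
\]
Put $p=-q+y$. Then $P(p+q)=P(y)=O(|y|^2)$, and $P(p+q\pm r)=\pm dP_r(y)+O(|y|^2)$. The linear terms in the bracket cancel, so $S_3$ vanishes at least twice at $p=-q$. By symmetry the same holds at all four points. In total we obtain at least $4(\delta-2)+8=4\delta>3\delta$ zeros, again contrary to \eqref{upper}.
\end{proof}

Lemmas \ref{lem-pole} and \ref{lem-count} give $S_N=0$ on $W^N$ by induction on $N$. This proves Theorem \ref{thm-main}.

\subsection{Notes}\label{sec-3-4}

The proof of $S_N=0$ uses the relations \eqref{flow} only in $\cA_n$ with $n\le N$. A transformation that is valid up to cubic terms therefore already implies the 3SS condition.

Simplicity of $W$ enters only at $N=3$, so it can be dropped when the 3SS condition is known. For example, let $L$ be a nonzero linear form and $n\ge1$. The symbol $L(D)(D_x^3+D_t)^{2n+1}$ has $S_3=0$ and $S_4\not\equiv0$ on its cubic component \cite{Shi-1}. These equations pass the 3SS test, but have no nontrivial flow on that component.

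For evolution equations $D_x(D_t+\omega(D_x))f\cdot f=0$, with $\omega$ odd of degree $d\ge3$, no relation is needed for the linear component of $V$. This covers ordinary symmetries $u_\tau=K[u]$ with $u=2w_{xx}$, which supply a relation only for $W'=W$. Indeed, on $W=\{(k,-\omega(k))\}$ we have
\[
F_a=(k+a_x)\bigl(\omega(k+a_x)-\omega(k)+a_t\bigr),\qquad \delta=d.
\]
Lemma \ref{lem-pole} applies to the components with $W'=W$, and the second factor alone gives $2^{N-1}(d-1)$ zeros of $S_N$. This exceeds $Nd$ for $N\ge4$. For $N=3$, each term of $S_3$ also vanishes twice at $k=0$, and $4(d-1)+2>3d$.

\section{Irreducible equations and the 3SS condition}\label{sec-4}

In this section $P$ is irreducible, so $W=V$. We use the following theorem of Shi \cite[Theorem 1.2]{Shi-3}: \emph{if $P$ is irreducible and $S_3=0$ on $V^3$, then $S_N=0$ on $V^N$ for all $N\ge3$.}

\subsection{Equivalent forms of integrability}\label{sec-4-1}

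By \eqref{rec}, three waves drive a fourth one with the amplitude
\[
M=P(p_0)A_{[3]}=-A_{12}P(p_1+p_2-p_3)-A_{13}P(p_1+p_3-p_2)-A_{23}P(p_2+p_3-p_1).
\]
On an essential component of $\cR_3$, formula \eqref{A-S} reads $S_3=2M\prod_{i<j}P(p_i+p_j)$. So $M$ vanishes there exactly when $S_3$ does.

\begin{theorem}\label{thm-equiv}
For an irreducible $P$ of degree at least four, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The four-wave amplitude $M$ vanishes on every essential component of $\cR_3$.
\item[\textup{(b)}] The 3SS condition holds.
\item[\textup{(c)}] Equation \eqref{bil} is Hirota integrable.
\item[\textup{(d)}] Equation \eqref{bil} has a nontrivial bilinear BT.
\item[\textup{(e)}] Equation \eqref{bil} has a higher symmetry.
\item[\textup{(f)}] Equation \eqref{bil} has infinitely many higher symmetries whose flows commute and are linearly independent.
\end{enumerate}
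\end{theorem}

\begin{proof}
By Lemma \ref{lem-res}(a), $P(p_0)$ vanishes to first order along an essential component. So (a) says that $A_{[3]}$ is regular along these components, and Lemma \ref{lem-count} gives (b). The converse is clear. Shi's theorem shows that (b) and (c) are equivalent. By Theorem \ref{thm-main}, each of (d), (e) and (f) implies (c). It remains to derive (d) and (f) from (c).

First we show that $A(p,q)$ is not a constant $c$ on $V^2$. Otherwise $c\neq0$ and $P(p-q)=-cP(p+q)$ on $V^2$. Taking $p=q$ gives $P(2p)=0$ on $V$, so $P$ is homogeneous, and we may replace $q$ by $\kappa q$. For general $p,q$ the polynomial $\kappa\mapsto P(p+\kappa q)$ has a nonzero linear term. Hence $c=1$ and this polynomial is odd. For $p\in V$, the quadratic form $d^2P_p$ then vanishes on $V$. It is zero, because $\deg P>2$. Thus all second derivatives of $P$ vanish on $V$, which is impossible. Since $A$ is symmetric, it depends on each of its arguments.

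For general $q\in V$, let $\T_q$ be the discrete operator with $z(p)=A(p,q)$. By (c) and Property \ref{pro-S}, the expansion with one more momentum $p_{N+1}=q$ is $f+e_{N+1}\T_qf$. The terms of \eqref{bil} containing $e_{N+1}$ give
\begin{equation}\label{vertex}
P(D-q)f\cdot\T_qf=0 .
\end{equation}
The polynomials $P(p\pm q)$ are coprime to $P$, and $A(\cdot,q)$ is not constant. So \eqref{vertex} is a nontrivial bilinear BT, which proves (d).

Dividing \eqref{vertex} by $f\,\T_qf$ gives a relation with linear part $P(\partial-q)w+P(\partial+q)\T_qw$. Solving it by iteration, we obtain $\T_qw=G_q[w]$, where the series $G_q$ involves $P(\partial+q)^{-1}$. Differentiate with respect to $q$ along $v\in H_q$, and apply the automorphism $\T_q^{-1}=\T_{-q}$. The result is
\[
\T w=(\partial_vG_q)\bigl[G_{-q}[w]\bigr],
\]
where $\T$ is the continuous operator of the odd function $z(p)=\partial_v\ln A(p,q)$. The right side is thus a symmetry. All these flows commute, since they are diagonal in the basis $e_I$.

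Suppose that these functions $z$ span a finite-dimensional space. Integrating from $q$ to a nearby point $q'$ shows that $A(p,q')/A(p,q)$ is the exponential of a rational function of $p$. Being rational, it is constant in $p$. It turns into its inverse under $p\mapsto-p$, so it equals $\pm1$, and by continuity it equals $1$. Then $A$ does not depend on $q$, a contradiction. The span is therefore infinite-dimensional, also modulo linear functions. This proves (f), and hence (e).
\end{proof}

\textit{Note: The map $f\mapsto e_{N+1}\T_qf$ is the action on multi-soliton $\tau$ functions of the vertex operator known for the KdV and KP equations \cite{DKM-1981,Zha-2026}. Statements (d)--(f) are meant in the sense of Sec.~\ref{sec-2-3}. The symmetries constructed above are formal and may be nonlocal, and we do not claim that \eqref{vertex} alone implies \eqref{bil} for the second function.}

\subsection{Conservation laws}\label{sec-4-2}

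By a \emph{conservation law} we mean a vector $\mathbf J=(J^1,\dots,J^s)$ of series without $\T$ such that $\sum_j\partial_jJ^j=0$ in $\cA_4$. Each term is required to be a product of at least two expressions. The coefficient of $e_1e_2$ in $\mathbf J$ is $\mathbf j(p_1,p_2)$, where $\mathbf j(p,q)$ is the symmetric symbol of the quadratic part. The vector $\mathbf j(-q,q)$ is the mean flux of a linear wave. We call conservation laws \emph{independent} if their mean fluxes are linearly independent functions on $V$.

\begin{theorem}\label{thm-cl}
If $P$ is irreducible and \eqref{bil} has $s+5$ independent conservation laws, then it is Hirota integrable.
\end{theorem}

\begin{proof}
Conservation at second order means $(p+q)\cdot\mathbf j(p,q)=0$ on $V^2$. Hence
\[
(p+q)\cdot\mathbf j(p,q)=P(p)\,m(p,q)\quad\hbox{on }E\times V,
\]
with $m$ regular where the denominators of $\mathbf j$ do not vanish. Put $\mu(q)=m(-q,q)$. Differentiating in $p$ at $p=-q$ gives $\mathbf j(-q,q)=\mu(q)\nabla P(-q)$. So the functions $\mu$ of the given laws span a space $\mathcal L$ of dimension $s+5$.

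Let $I_i=[4]\setminus\{i\}$ and $M_i=P(p_{I_i})c_{I_i}$. By \eqref{rec}, $M_i$ is a polynomial in the momenta and the $A_{jk}$. The coefficient of $e_{[4]}$ in the conservation law is
\begin{equation}\label{cl4}
\sum_{i=1}^4m(p_{I_i},p_i)M_i+p_{[4]}\cdot\mathbf J'=0.
\end{equation}
Here $\mathbf J'$ is a polynomial in the momenta, the $A_{jk}$, and functions $1/\rho(p_I)$ with $1\le|I|\le3$.

Let $R$ be an essential component of $\cR_3$, and put $p_4=-p_0$. At a general point of $R$, each $p_i$ is general in $V$, and each $p_i+p_j$ is general in $E$. So all terms of \eqref{cl4} are regular there, and
\begin{equation}\label{cl-rel}
\sum_{i=1}^4M_i\,\mu(p_i)=0\quad\hbox{on $R$, for all }\mu\in\mathcal L .
\end{equation}
Moreover $M_4=M$ on $R$. Suppose $M\not\equiv0$ on $R$. We show that $\dim\mathcal L\le s+4$.

Fix a general point of $R$. Its tangent space is $K=\{(v_1,\dots,v_4): v_i\in H_i,\ \sum v_i=0\}$, where $H_4=H_0$ and the four hyperplanes are distinct. Let $\cH_k$ be the space of quadruples $(h_i)$ of homogeneous polynomials of degree $k$ on the $H_i$ such that $\sum h_i(v_i)=0$ on $K$.

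Let $\mathcal L_k$ consist of those $\mu$ that vanish to order at least $k$ at each $p_i$ with $M_i\not\equiv0$ on $R$. Then $\bigcap_k\mathcal L_k=0$. The Taylor terms of degree $k$ in \eqref{cl-rel} embed $\mathcal L_k/\mathcal L_{k+1}$ in $\cH_k$. Clearly $\dim\cH_0=3$. Also $\dim\cH_1=s$, because $K$ has codimension $s$ in $\bigoplus H_i$.

For $i\ne j$, any vector of $H_i$ is the $i$-th component of a vector of $K$ whose $j$-th component is zero, since the other two hyperplanes span $E$. Differentiate $\sum h_j(v_j)=0$ along three such vectors, one for each $j\ne i$. This shows that all third derivatives of $h_i$ vanish, so $\cH_k=0$ for $k\ge3$.

For $k=2$, the same argument with two vectors shows that $h_1=0$ forces all $h_i=0$. Differentiation along $(u,-u,0,0)$, with $u\in H_1\cap H_2$, and along a vector with second component zero shows that $h_1$ factors through the line $H_1/(H_1\cap H_2)$. Thus $\dim\cH_2\le1$.

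Altogether $\dim\mathcal L\le3+s+1$, a contradiction. So $M=0$ on every essential component. Lemma \ref{lem-count} gives the 3SS condition, and Shi's theorem gives the rest.
\end{proof}

\subsection{Equations in three or more variables}\label{sec-4-3}

The number of \emph{essential variables} of $P$ is the least number of linear forms in which $P$ is a polynomial.

\begin{corollary}\label{cor-3d}
Let $P$ be irreducible, of degree at least four, with at least three essential variables. Suppose that \eqref{bil} has a nontrivial flow, or $s+5$ independent conservation laws. Then, up to a linear change of variables and a constant factor, $P(D)$ is one of
\[
D_x^4-4D_xD_t+3D_y^2,\qquad D_x^6-5D_x^3D_t-5D_t^2+9D_xD_y,\qquad D_x^3D_t-3D_x^2-D_tD_y .
\]
In particular, $P$ has exactly three essential variables.
\end{corollary}

\begin{proof}
The 3SS condition holds by Theorem \ref{thm-main} or Theorem \ref{thm-cl}. By \cite[Theorem A]{Shi-2}, an irreducible homogeneous $P$ satisfying it is quadratic, so $V$ is not a cone. By \cite[Theorem 1.4(b)]{Shi-3}, an irreducible nonhomogeneous $P$ that satisfies it and has at least three essential variables is one of those listed.
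\end{proof}

\noindent\textbf{Example} 4.3.1: For a given equation, one evaluation of $S_3$ can exclude all nontrivial BTs, without the classification. After scaling, the Jimbo-Miwa equation has $P=X^3Y+YT+XZ$. It is known to fail the usual integrability tests \cite{DGRW-1986}. In the coordinates $(X,Y,T,Z)$ take
\[
p_1=(1,0,0,0),\qquad p_2=(1,1,-1,0),\qquad p_3=(1,1,0,-1).
\]
These points lie on $V$, and $P(p_1-p_3)=P(p_2-p_3)=0$. Hence
\[
S_3=2P(p_1+p_2-p_3)P(p_1-p_2)P(p_1+p_3)P(p_2+p_3)=2\cdot1\cdot(-1)\cdot6\cdot12\neq0 .
\]
By Theorem \ref{thm-main} and Sec.~\ref{sec-3-4}, no system \eqref{BT} with $z\not\equiv\pm1$, of whatever order, takes the general three-wave expansion to a solution.

\section{Concluding remarks}\label{sec-5}

We have shown that, for a KdV-type bilinear equation, one nontrivial transformation produces Hirota's NSS for all $N$. The transformation removes the resonant poles of the perturbation expansion. The sign symmetry of Hirota's sum then turns one family of zeros into $2^{N-1}$ families, while its poles leave room for only $N$. For irreducible equations of order at least four, the 3SS test, the four-wave test, the existence of a BT and the existence of a higher symmetry therefore select the same equations.

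Some cases are not covered. All momenta lie on one component satisfying \eqref{W}, so we say nothing about solitons on hyperplanes, on components with $W\ne-W$, or on several components at once. For a repeated factor in two variables, the step $N=3$ remains open. The transformations have constant coefficients and preserve the vacuum up to an exponential factor. The four-wave condition is imposed on complex resonances, and we do not know whether the real ones always suffice.

It would be of interest to extend the argument to discrete bilinear equations, and to the coupled systems of mKdV, sine-Gordon and nonlinear Schr\"odinger type reviewed in \cite{Zha-2026}.

\end{document}
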